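# Global Hamiltonian formulation of the standard $\mathcal{PT}$-symmetric nonlinear Schrödinger dimer

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known canonical form of the standard $\mathcal{PT}$-symmetric dimer uses a multivalued Hamilton function and a momentum that depends on the history of the motion. We prove that the dimer has a smooth symplectic form and a single-valued Hamiltonian on its entire phase space if and only if the gain-loss rate differs from the symmetry-breaking threshold. The same criterion holds for a regular Lagrangian in the original amplitudes. Below the threshold we also obtain explicit actions for the whole domain of quasiperiodic motion.

## I. Introduction

Two coupled Kerr waveguides, one amplifying and the other equally absorbing, are described by the standard $\mathcal{PT}$-symmetric dimer,

$$
i u_z+v+|u|^2u=i\gamma u,\qquad i v_z+u+|v|^2v=-i\gamma v. \tag{1}
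$$

Here $\gamma\ge0$ is the gain-loss rate. The same equations model a condensate in a double well with a source and a sink [1]. The symmetry of the linearised system breaks at the exceptional point $\gamma=1$. Two integrals of motion are known [2], and so is the phase portrait [3].

After a related dimer was found to be Hamiltonian [4], Barashenkov [5] put (1) in canonical form. The method was then extended to a four-parameter family of cubic dimers [6] and to dimers with nonlinear gain [7]. In these constructions one momentum is defined by integrating its own equation of motion. For (1) it is

$$
P_\rho=-\frac{\arg u+\arg v}{\rho}+\frac2\rho\int_0^t R\,dt', \tag{2}
$$

with $t$, $\rho$ and $R$ as defined below. This is not a function of $u$ and $v$. Each oscillation of the power adds $(2/\rho)\,d\big(\oint R\,dt\big)\wedge d\rho$ to the associated two-form, so the symplectic structure is itself multivalued.

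Near a point that is not an equilibrium, any flow in four dimensions has canonical coordinates. The substantive question is whether there is a single-valued structure that covers the invariant tori, stationary modes and separatrices. General results treat neighbourhoods of regular tori [8], or neighbourhoods of invariant manifolds with a rescaling of time [9]. To our knowledge the global question for (1) has been open.

The aim of this paper is to settle it for every $\gamma$. Let $V$ be the vector field of (1) in the time $t=2z$, and let $U$ generate the phase rotation $(u,v)\mapsto e^{i\vartheta}(u,v)$.

**Theorem.**

**(a)** *If $\gamma\ne1$, there are a $C^\infty$ symplectic form $\omega$ and $C^\infty$ functions $H,M$ on all of $\mathbb C^2$ such that*

$$
\iota_V\omega=dH,\qquad \iota_U\omega=dM. \tag{3}
$$

**(b)** *If $\gamma=1$, no neighbourhood of the origin carries a nondegenerate two-form invariant under the flow.*

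**(c)** *Let $0<\gamma<1$, and let $\mathcal B$ be the open set filled by the invariant tori, the elliptic modes and the origin. Denote the two frequencies of the motion by $w_\pm=w\pm\nu/2$, and put*

$$
c=\sqrt{1-\gamma^2},\qquad g(\nu)=c-\frac\nu2-\frac{\nu^2}{2c}. \tag{4}
$$

*The frequency map is nondegenerate throughout $\mathcal B$. Equations (3) have a real-analytic solution on $\mathcal B$ with actions $A_\pm$, where*

$$
A_\pm=\frac{w\pm g(\nu)}2,\qquad M=w,\qquad H=\frac{w^2}2-\frac{\nu^2}8-\frac{\nu^3}{6c}. \tag{5}
$$

The case $\gamma=0$ is classical, so we assume $\gamma>0$. Section II treats $\gamma\ge1$, Section III proves (c), and Section IV proves (a) for $\gamma<1$.

## II. The Hamiltonian formalism

### A. The phase portrait

We use the Stokes variables

$$
X+iY=uv^*,\qquad Z=\tfrac12(|u|^2-|v|^2),\qquad R=\tfrac12(|u|^2+|v|^2),
$$

and write $r^2=X^2+Y^2$. They satisfy

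$$
\dot X=-YZ,\quad \dot Y=(X-1)Z,\quad \dot Z=\gamma R+Y,\quad \dot R=\gamma Z. \tag{6}
$$

Since $|\dot R|\le\gamma R$, the flow $\Phi_t$ is complete. The mean phase $\phi=\frac12(\arg u+\arg v)$ obeys

$$
\dot\phi=\Omega=\frac R2\Big(1+\frac X{r^2}\Big). \tag{7}
$$

Let $1-X-iY=\rho e^{i\alpha}$. Then $\dot\alpha=Z$, while $\rho$ and $I=R-\gamma\alpha$ are conserved [2,3]. Although $I$ is multivalued, the combination $J=\rho e^{-iI/\gamma}$ is analytic on $\mathbb C^2$. The orbits of (6) are given by

$$
Z^2=f(\alpha;\rho,I)=(I+\gamma\alpha)^2-r^2,\qquad r^2=1+\rho^2-2\rho\cos\alpha. \tag{8}
$$

The nonzero equilibria of (6) are the stationary modes. They exist for $\gamma\le1$ and form the family

$$
X=cs,\quad Y=-\gamma|s|,\quad Z=0,\quad \Omega=\tfrac12(|s|+c\operatorname{sgn}s),\quad \nu^2=c(c-s). \tag{9}
$$

Here $\nu$ is the frequency of small oscillations, read off from $\ddot Z=(X-c^2)Z$.

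For $\gamma<1$ and $\rho\ge\gamma$, define

$$
\sigma=\sqrt{\rho^2-\gamma^2},\quad q=\sigma-\gamma\arctan\frac\sigma\gamma,\quad \xi=I+q-q_1,\quad \eta=I-q+q_1, \tag{10}
$$

where $q_1$ is the value of $q$ at $\rho=1$. On the modes, $\sigma=|s-c|$. They fill three arcs:

- $\Gamma_-$, on $\eta=0$, consists of the elliptic modes with $s<0$.
- $\Gamma_+$, on $\xi=0$, consists of the elliptic modes with $0<s<c$.
- $\Gamma_h$, on $\eta=2q_1$, consists of the hyperbolic modes, $s>c$.

The first two arcs meet at the origin, and the last two at the *cusp* $s=c$. The orbits are level curves of $I=\sqrt{Z^2+r^2}-\gamma\alpha$. For $\rho>\gamma$ the function $r-\gamma\alpha$ has one well per period. Hence $\mathcal B$ is parametrised by the half-strip

$$
D=\{\xi\ge0,\ 0\le\eta<2q_1\}.
$$

The boundary of $\mathcal B$ consists of the cusp mode, the hyperbolic modes and their homoclinic loops. All other orbits are unbounded. For $\gamma>1$ there are no wells and no closed orbits.

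### B. The symplectic form

The involution $\mathcal{PT}:(u,v)\mapsto(v^*,u^*)$ reverses $V$ and $U$ and preserves $J$. Its fixed plane $\Pi$ sweeps out the hypersurface $Z=0$ under phase rotations.

Let $\mathcal O$ be the open dense union of the nonstationary orbits that meet $Z=0$. Its points have the form $e^{i\vartheta}\Phi_\tau(x)$ with $x\in\Pi$. Given smooth integrals $H$ and $M$, locally functions of $J$, we put

$$
\omega=d\tau\wedge dH+d\vartheta\wedge dM. \tag{11}
$$

This form is closed and satisfies (3). It is the only such form that vanishes on $\Pi$. Three things must be checked.

*Single-valuedness.* Consider a closed orbit of (6) with period $T$ and phase advance $\Theta$, the latter taken modulo $\pi$. By reversibility, successive crossings of $Z=0$ are separated by the time $T/2$ and the phase $\Theta/2$. So (11) is single-valued exactly when

$$
dT\wedge dH=d\Theta\wedge dM. \tag{12}
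$$

*Smoothness.* On a nonstationary orbit outside $\mathcal O$, $R$ is monotone. Such an orbit approaches a mode or the origin in one time direction. If $\omega$ extends smoothly to neighbourhoods of these points, the flow therefore extends it to $\mathbb C^2$.

*Nondegeneracy.* Lebesgue measure is a constant multiple of $dX\,dY\,dZ\,d\phi/R=\rho\,d\rho\,dI\,d\tau\,d\vartheta$. Hence

$$
\omega\wedge\omega=\text{const}\cdot\frac{\partial(H,M)}{\partial(\operatorname{Re}J,\operatorname{Im}J)}\,d\mathrm{vol}, \tag{13}
$$

with a nonzero constant. By continuity, the extension is nondegenerate wherever this Jacobian is nonzero.

### C. The exceptional point

At a mode, differentiation of (7) at fixed $\rho$ and $I$ gives

$$
\Omega_\alpha=\frac\gamma2\Big(2-\frac X{R^2}\Big). \tag{14}
$$

Let $\gamma=1$. The modes $X=0$, $Y=-R$ are periodic solutions of (1) with period $4\pi/R$, and they accumulate at the origin. The function $\dot Z=R+Y$ is nonnegative and vanishes on them, so its gradient vanishes there too. The linearisation about a mode is therefore

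$$
\delta\dot\rho=0,\qquad \delta\dot Z=0,\qquad \delta\dot\alpha=\delta Z,\qquad \delta\dot\phi=\delta\alpha+\text{const}\cdot\delta\rho .
$$

Its matrix $N$ is nilpotent, and $N^2$ has rank one.

Suppose the monodromy $\exp(4\pi N/R)$ preserves a nondegenerate skew form $\omega$. Taking the logarithm gives $\omega(Nx,y)=-\omega(x,Ny)$. The form $\omega(N^2x,y)$ is then skew, so $N^2$ has even rank. This contradiction proves (b).

### D. The broken phase

Let $\gamma>1$, so that $c$ is imaginary, and treat $u,v,u^*,v^*$ as independent complex variables. The field $V+U$ has eigenvalues $\pm i(1+c/2)$ and $\pm i(1-c/2)$, with only the trivial resonances.

We use Zung's theorem [10, Theorem 1.1 and Lemma 3.1]. Suppose an analytic field vanishing at $0\in\mathbb C^4$ has a commuting field and two common integrals, generically independent. Then it has a convergent Poincaré–Dulac normalisation, and the torus action of the normal form preserves the second field and the integrals.

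We obtain holomorphic coordinates $a_\pm,b_\pm$ in which $J$ and $J^*$ are functions of $x_\pm=a_\pm b_\pm$. The quadratic parts of these integrals, $-X\mp i(R+\gamma Y)/\gamma$, are independent. Hence $x_\pm$ are conserved, and

$$
V=w_+U_++w_-U_-,\qquad U=U_++U_-,\qquad U_\pm=i(a_\pm\partial_{a_\pm}-b_\pm\partial_{b_\pm}).
$$

Here $w_\pm=w\pm\nu/2$ are functions of $x_\pm$, equal to $\pm c/2$ at the origin. The coefficients of $U$ are constant because its flow is periodic.

The plane $a_-=b_-=0$ consists of complex stationary modes. On it, (9) holds with $R=s$ and $w_+=\Omega$, which gives $w=g(\nu)$. Similarly, $w=-g(\nu)$ on the plane $a_+=b_+=0$. Thus the function $A_\pm$ in (5) is divisible by $x_\pm$, and the closed form

$$
\omega'=\sum_\pm\frac1{2i}\,d\ln\frac{a_\pm}{b_\pm}\wedge dA_\pm
$$

is holomorphic. It satisfies (3) with $H$ and $M$ as in (5).

Evaluation on the two planes shows that the quadratic parts of $H$ and $M$ are $3X/8$ and $3(R+\gamma Y)/(4c^2)$. These are real and independent. We now restrict to the real phase space and take the real parts of $\omega'$, $H$ and $M$. The map $J\mapsto(H,M)$ is then a germ of a diffeomorphism at $J=1$, which we extend to a diffeomorphism of the plane.

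The form $\frac12[\omega'-(\mathcal{PT})^*\omega']$ satisfies (3) and vanishes on $\Pi$, so it agrees with (11) near the origin. There are no modes or closed orbits to consider. By Section II B, statement (a) holds for $\gamma>1$.

## III. Action-angle variables

From here to the end of Section IV, $0<\gamma<1$.

### A. The frequency map

Define

$$
T=\oint\frac{d\alpha}Z,\quad E=\oint\frac{RX}{r^2}\frac{d\alpha}Z-2\pi\operatorname{sgn}(1-\rho),\quad P=\oint R\,\frac{d\alpha}Z-E,\quad \Theta=\frac P2+E. \tag{15}
$$

These are contour integrals around two zeros of $f$. Near $\rho=1$ the contour can also enclose the two zeros of $r^2$, whose residues supply the sign term. So all four functions are analytic on $D$, including its boundary.

By (7), the phase advance over a period is $\Theta\pm\pi$. The frequencies are $\nu=2\pi/T$ and $w=\Theta/T$. From (9),

$$
T=\frac{2\pi}{\sqrt{c\sigma}},\qquad E=\pm(cT-2\pi),\qquad w=\pm g(\nu)\qquad\text{on }\Gamma_\pm .
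$$

The key observation is that $\psi=\operatorname{arcosh}(R/r)$ solves the wave equation $\psi_{RR}=\psi_{XX}+\psi_{YY}$. So do $\psi_R=1/Z$ and $\psi_X=-RX/(r^2Z)$. In the coordinates $(I,\rho,\alpha)$ the wave operator is

$$
\partial_I^2-\rho^{-1}\partial_\rho\rho\,\partial_\rho-\rho^{-2}(\partial_\alpha-\gamma\partial_I)^2 .
$$

The $\alpha$-derivatives integrate to zero around the contour. Consequently $T$, $E$ and, for $\rho\neq1$, $\oint\psi\,d\alpha$ all solve

$$
4G_{\xi\eta}=\mu\,(G_\xi-G_\eta),\qquad \mu=\sigma_q/\sigma=\rho^2/\sigma^3. \tag{16}
$$

We have $T=\partial_I\oint\psi\,d\alpha$ and, up to a locally constant term, $P=-\rho\,\partial_\rho\oint\psi\,d\alpha$. It follows that

$$
P_\xi=-\sigma T_\xi,\qquad P_\eta=\sigma T_\eta. \tag{17}
$$

Equation (16) can be written in two further ways:

$$
(\sqrt\sigma\,G)_{\xi\eta}=\frac{\rho^2(\sigma^2+5\gamma^2)}{16\sigma^6}\sqrt\sigma\,G,\qquad (\sqrt\sigma\,G_\xi)_\eta=-\frac\mu4\sqrt\sigma\,G_\eta. \tag{18}
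$$

These yield a comparison rule. Suppose $\sqrt\sigma\,G$ is constant on $\xi=0$ and nonnegative on $\eta=0$, $0\le\xi\le\xi_1$. Picard iteration of the first equation shows that $\sqrt\sigma\,G$ and its $\eta$-derivative are nonnegative for $\xi\le\xi_1$. Since $\sigma_\eta<0$, we get $G_\eta\ge0$. By the second equation, $\sqrt\sigma\,G_\xi$ is then nonincreasing in $\eta$.

For $G=T$, the product $\sqrt\sigma\,T$ is the same positive constant on both sides of $D$, so its $\xi$-derivative is nonnegative as well. Also $T_\xi<0$ on $\eta=0$. Therefore

$$
T_\xi<0<T_\eta,\qquad T_\xi+T_\eta\ge0. \tag{19}
$$

Next take $S=E-cT+2\pi$. It vanishes on $\xi=0$, and $\sqrt\sigma\,S=4\pi(\sqrt\sigma-\sqrt c)\ge0$ on $\eta=0$. Hence $S_\eta\ge0$.

Finally, fix $\xi_1$ and put $\sigma_1=\sigma(\xi_1,0)$ and $\ell=\sigma_1-c$. The rule applies to $G=\ell T-S$, because $\ell\ge2\sqrt c\,(\sqrt{\sigma_1}-\sqrt c)$. On $\eta=0$ we have $G_\xi=(\ell+2c)T_\xi<0$. So $S_\xi>\ell T_\xi$ on the whole segment $\xi=\xi_1$.

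On this segment $\ell\le\sigma$. Indeed, $q(\sigma)$ is increasing and convex with $q(0)=0$, so

$$
q(\sigma)>\xi_1/2=q(\sigma_1)-q(c)\ge q(\ell).
$$

Combining these estimates with (17), we obtain

$$
T_\eta\Theta_\xi-T_\xi\Theta_\eta=-\sigma T_\xi T_\eta+T_\eta S_\xi-T_\xi S_\eta>(\ell-\sigma)T_\xi T_\eta\ge0. \tag{20}
$$

The frequency map is thus nondegenerate on $D$.

By (19), each level curve of $T$ starts at a unique point of the elliptic boundary. It cannot reach $\Gamma_h$, where $T\to\infty$, so it runs to $\rho=\infty$. Along it $w$ increases, by (20), and is unbounded because $\Omega\ge(\rho-2)/2$ for $\rho>2$. Hence $(\nu,w)$ maps $D$ diffeomorphically onto

$$
\Lambda=\{\nu>0,\ w\ge|g(\nu)|\}.
$$

### B. The actions

Condition (12) says that $dH=\nu\,dA+w\,dM$ for some function $A$. Equivalently,

$$
A=F_\nu,\qquad M=F_w,\qquad H=\nu A+wM-F
$$

for some $F(\nu,w)$. This parametrisation of invariant forms near regular tori goes back to Bogoyavlenskij [8]. We require

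$$
\det\operatorname{Hess}F<0\ \text{ on }\Lambda,\qquad F_\nu=\pm\tfrac12F_w\ \text{ on }\Gamma_\pm. \tag{21}
$$

These conditions make (11) symplectic on $\mathcal B$. To see this, note that the analytic fields $U_\pm=\pm(V-w_\mp U)/\nu$ generate a torus action. Its angles are $\theta_\pm=\vartheta+w_\pm\tau$, and

$$
\omega=\sum_\pm d\theta_\pm\wedge dA_\pm,\qquad A_\pm=\tfrac12M\pm A .
$$

Near an elliptic mode or the origin, linearise this action together with $\mathcal{PT}$. A degenerating angle becomes the argument of a complex coordinate $a$. By (21), the corresponding action vanishes at $a=0$, so it equals $|a|^2$ times a smooth function. Thus $\omega$ is smooth, and it is analytic if $F$ is. It is nondegenerate by (13), (20) and (21).

The function $F=\frac12w^2+\frac12\int g\,d\nu$ satisfies (21), since $g'<0$. It gives (5), which proves (c).

## IV. Crossing the separatrix

The integrals (5) are not smooth at $\partial\mathcal B$. We first construct a symplectic form near this boundary, and then find a solution of (21) that matches it.

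### A. A criterion for smoothness

Fix a point of $\overline\Gamma_h$ and consider the segment of the $\alpha$-axis swept by its homoclinic loop. At the cusp the segment is a single point. Let $\Delta$ be a thin convex complex neighbourhood of it. For nearby $(\rho,I)$ we have $f=ep$ on $\Delta$, where $p$ is a monic cubic and $e$ has no zeros.

If the loop meets $uv=0$, replace $\phi$ by $\arg(e^{-i\beta}u+e^{i\beta}v)$. This combination vanishes only at $Z=0$ and for one direction of $(X,Y)$, which a suitable $\beta$ avoids. In either case, $\Omega=\dot\phi$ is analytic in $(\alpha,\rho,I)$ on $\Delta$.

Substitute $\tau=\int d\alpha/Z$ and $\vartheta=\phi-\int\Omega\,d\alpha/Z$ in (11), with the integrals taken from a turning point. This gives

$$
\omega=d\phi\wedge dM+\frac{d\alpha\wedge(dH-\Omega\,dM)+G\,d\rho\wedge dI}{Z}. \tag{22}
$$

Here $G$ is the solution, regular at that turning point, of

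$$
fG_\alpha-\tfrac12f_\alpha G=k, \tag{23}
$$

$$
k\,d\rho\wedge dI=-\tfrac12\,d'f\wedge(dH-\Omega\,dM)-f\,d'\Omega\wedge dM, \tag{24}
$$

and $d'$ differentiates in $\rho$ and $I$ only.

Suppose (23) has a solution that is analytic on $\Delta$ and smooth in $(\rho,I)$. Then (22) holds with the same $G$ for every turning point, so $\omega$ is single-valued. The numerator in (22) is a smooth form. It vanishes on $Z=0$, since $\omega$ is smooth at the nonstationary points of that hypersurface. It is therefore divisible by $Z$, and $\omega$ is smooth near both the loop and the mode.

To decide when such a solution exists, consider the operator

$$
(\tilde G,k_0,k_1)\longmapsto p\,\tilde G_\alpha-\tfrac12p_\alpha\tilde G+k_0+k_1\alpha. \tag{25}
$$

It maps holomorphic functions that are $C^1$ on $\overline\Delta$, together with two constants, to holomorphic functions continuous on $\overline\Delta$. Differentiation has index $1$, multiplication by $p$ has index $-3$, and the term $p_\alpha\tilde G$ is compact (cf. [11]). So (25) has index zero.

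It is also injective. If the image vanishes, $\tilde G$ continues to an entire function of polynomial growth, hence a polynomial. A leading term $\alpha^n$ would produce $(n-\frac32)\alpha^{n+2}$, which nothing can cancel.

Thus (25) is invertible, with an inverse analytic in $(\rho,I)$. Apply the inverse to $ke^{-3/2}$ and put $G=\sqrt e\,\tilde G$. The criterion becomes

$$
k_0=k_1=0. \tag{26}
$$

These are two linear homogeneous equations for the first derivatives of $H$ and $M$, with analytic coefficients. A different choice of $\phi$ changes $k$ by an expression of the form (23), and so gives an equivalent system.

### B. The solution near the boundary

At the cusp, $f$ has a triple zero, and (26) says that $k=k_\alpha=0$ there. We have $f_\rho=0$, $f_I=2c$, $f_{\rho\alpha}=-2c$, $\Omega=c$ and, by (14), $\Omega_\alpha=\gamma/2$. The system reads

$$
H_\rho=cM_\rho,\qquad \gamma M_\rho=2(H_I-cM_I). \tag{27}
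$$

So the line $\rho=\gamma$ is noncharacteristic. Prescribe $M=-I$ and $H=-(1+c)I$ on it. The Cauchy–Kovalevskaya theorem gives an analytic solution near the cusp. At the cusp it has $M_I=-1$, $M_\rho=-2/\gamma$ and a nonzero Jacobian.

We continue this solution along $\Gamma_h$. Let $\alpha_h(\xi)$ be the double zero of $f$ on $\Gamma_h$. One consequence of (26) is $k_0+k_1\alpha_h=0$, which on $\Gamma_h$ reduces to

$$
H_\xi=\Omega M_\xi. \tag{28}
$$

Another is $\oint kZ^{-3}d\alpha=0$, with the contour around the two zeros that merge at $\alpha_h$. This reads

$$
dT_1\wedge dH=d\Theta_1\wedge dM,\qquad (T_1,\Theta_1)=\frac1{2\pi i}\oint(1,\Omega)\frac{d\alpha}Z. \tag{29}
$$

On $\Gamma_h$ we have $T_1=[c(s-c)]^{-1/2}$ and $\Theta_1=\Omega T_1$. The two conditions are independent, because $k=f$ satisfies the first but not the second. They are therefore equivalent to (26) near $\Gamma_h$.

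On $\Gamma_h$, the coefficient vector of $(H_\eta,M_\eta)$ in (29) is $\partial_\xi(T_1,-\Omega T_1)$. It is independent of $(1,-\Omega)$, since $\Omega=(s+c)/2$ increases along $\Gamma_h$. The system is thus strictly hyperbolic, with $\Gamma_h$ as a characteristic.

Prescribe on $\Gamma_h$ any smooth $M$ that agrees with the analytic solution near the cusp, and find $H$ from (28). On one transversal characteristic near the cusp, take the data of the analytic solution. This linear Goursat problem has a unique smooth solution near $\Gamma_h$ [12].

On $\Gamma_h$ its Jacobian is $-\kappa M_\xi$, where $\kappa=H_\eta-\Omega M_\eta$. Equations (28) and (29) express all first derivatives through $\kappa$ and $M_\xi$. Differentiating the first condition in $\eta$ then gives

$$
\kappa_\xi=a_1(\xi)\,\kappa+a_2(\xi)\,M_\xi, \tag{30}
$$

with coefficients that do not depend on the data. So the Jacobian is nonzero along all of $\Gamma_h$ if $M_\xi<0$ and $M_\xi$ is small enough, in a fixed weighted $L^1$ norm, beyond a point where the analytic solution is still valid.

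We also need this solution in frequency coordinates. With $y=2q_1-\eta$, the periods have the usual form

$$
T=T_0-T_1\ln y,\qquad \Theta=\Theta_0-\Theta_1\ln y,
$$

with analytic $T_0$ and $\Theta_0$. Therefore

$$
y=\exp\frac{T_0-2\pi/\nu}{T_1},\qquad w=\frac{\Theta_1}{T_1}+\frac\nu{2\pi}\Big(\Theta_0-\frac{\Theta_1T_0}{T_1}\Big).
$$

By the implicit function theorem, $\xi$ and $y$ are smooth functions of $(\nu,w)$ up to the edge $\nu=0$, $w>c$, and $y$ is flat there. By (28), $A$ and $F$ are smooth up to this edge as well. Up to flat terms, $A$ and $M$ depend on $\xi$ alone.

### C. Matching to the interior

We need two pieces of notation.

First, for $\nu<c$ any function $M(\nu,w)$ determines $F$, up to a constant, through $F_w=M$ and the boundary condition (21). The dependence is linear. If $M=M(\nu)$, then $A=\frac12M+(w-g)M'$, and the Hessian evaluated on a vector $(1,l)$ is

$$
\big(\tfrac12-g'+2l\big)M'+(w-g)M''. \tag{31}
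$$

Second, where $F_{ww}<0$ we use $K(\nu,M)=F-wM$. The level curves of $M$ are the graphs $w=W=-K_M$, and $K_{MM}>0$. The quantity $Q=K_{\nu\nu}$ is the Hessian of $F$ evaluated on $(1,W_\nu)$, and $\det\operatorname{Hess}F=F_{ww}Q$.

**Step 1: the cusp.** Consider the analytic solution. It obeys $dH=\Omega\,dM$ along $\Gamma_+$, because $k$ vanishes at double zeros of $f$. We can therefore normalise $A$ so that $A=M/2$ there.

By (19), $I$ and $\rho$ do not decrease along the level curves of $T$ as $w$ grows. Since $M_I,M_\rho<0$, we have $F_{ww}<0$.

Put $m=M(\text{cusp})-M$. The level curves of $m$ join $\Gamma_h$ to $\Gamma_+$, and the value $m_+(\nu)$ of $m$ on $\Gamma_+$ is increasing. Hence, on $\Gamma_+$,

$$
W_\nu<g'<-\tfrac12,\qquad Q=-m_+'\big(W_\nu+\tfrac12\big)>0 .
$$

The Jacobian does not vanish, so $Q>0$ for all $\nu>0$ near the cusp. On the edge $\nu=0$, however, $Q=0$.

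Fix small numbers $0<m_1<m_2$. Add $\delta(m)\nu^2\chi(\nu)$ to $K$. Here $\delta$ is small in $C^2$, zero for $m\le m_1$ and positive beyond. The cutoff $\chi$ equals $1$ near $\nu=0$ and is supported where $m_+(\nu)<m_1$. This preserves the inequalities, the boundary condition and the one-jet on the edge. It also makes $Q>0$ on the edge for $m>m_1$. From now on, $m$, $W$ and $Q$ refer to this modified function.

Take $m_3$ slightly larger than $m_2$. Let $\varrho(m)$ be a smooth nonincreasing function, equal to $1$ for $m\le m_2$, positive for $m<m_3$ and zero afterwards. Define $F^C$ by $M^C=\int_m^\infty\varrho$, extended by zero. Then

$$
A^C=\tfrac12M^C(m_+)+\int_{m_+}^mW_\nu\,\varrho\,dm .
$$

Differentiating in $\nu$, and integrating by parts with $Q_m=W_{\nu\nu}$, we find

$$
Q^C=\varrho\,Q-\int_{m_+(\nu)}^m\varrho'Q\,dm. \tag{32}
$$

So $Q^C>0$ for $\nu>0$ and $m\le m_3$, except at the corner where the curve $m=m_3$ meets $\Gamma_+$.

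**Step 2: the origin.** Let $h$ be odd and equal to $w$ near zero, with $h'>0$ for $|w|<w_0$ and $h'=0$ otherwise. Take $w_0$ small. Define $F^O$ by

$$
M^O=h(w),\qquad A^O=\tfrac12h(g(\nu)).
$$

Both boundary conditions hold. The Hessian is diagonal, with $F^O_{ww}=h'(w)$ and $F^O_{\nu\nu}=\frac12h'(g)g'$.

**Step 3: joining the two.** Choose $\nu_0>0$ with $m_+(\nu_0)<m_2$, and $\nu_1<c$ with $g(\nu_1)<w_0$. Let $M^V(\nu)$ have a negative derivative on $(\nu_0,\nu_1)$, be constant for $\nu\le\nu_0$, and vanish for $\nu\ge\nu_1$. Put

$$
F^*=F^C+F^O+\varepsilon F^V .
$$

At the corner where $Q^C$ vanishes, (31) is positive for $l=W_\nu$. By compactness, for small $\varepsilon>0$ the Hessian of $F^*$ is positive on $(1,W_\nu)$ throughout $m\le m_3$, $\nu\ge\nu_0$. It is negative on $(0,1)$ for $m<m_3$.

Similarly, at the corner $w=g(\nu)=w_0$, (31) is negative for $l=0$. So $F^*_{\nu\nu}<0<F^*_{ww}$ for $w<w_0$.

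Outside these two bounded regions, $F^*_{ww}=0$ and $F^*_{\nu w}=\varepsilon\,dM^V/d\nu$. Thus $\det\operatorname{Hess}F^*<0$ on $\Lambda$, except on the two sets

$$
S_1=\{\nu\le\nu_0,\ m\ge m_3\},\qquad S_2=\{\nu\ge\nu_1,\ w\ge w_0\}.
$$

On $S_1$, $F^*_{\nu\nu}$ has a positive lower bound by (32). On the side $\nu=\nu_1$ of $S_2$, it is a negative constant.

**Step 4: removing the degeneracy.** Extend $m$ to a strip slightly wider than $0\le\nu\le\nu_0$, with $m_w>0$ and $m\to\infty$ as $w\to\infty$. Keep the condition $dm\wedge d\xi=0$ on the edge. Add to $M$ the function

$$
\sum_j\varepsilon_j\Big[\chi_1(\nu)\int_m^\infty\psi_j+\int_0^\infty\tilde\psi_j-\chi_2(\nu)\int_w^\infty\tilde\psi_j\Big],\qquad\varepsilon_j>0. \tag{33}
$$

The $\psi_j$ are a locally finite family of nonnegative bumps in $(m_2,\infty)$, with positive sum on $[m_3,\infty)$. The $\tilde\psi_j$ are similar bumps in $(0,\infty)$, with positive sum on $[w_0,\infty)$. The cutoff $\chi_1\ge0$ is supported in the strip and equals $1$ near $[0,\nu_0]$. The cutoff $\chi_2\ge0$ vanishes on the strip and equals $1$ near $[\nu_1,\infty)$.

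For $\nu\ge\nu_1$ the result has the form of Step 2, now with $h'>0$ everywhere. Its Hessian is indefinite there.

For $\nu\le\nu_1$, each term changes $F_{\nu w}$ and $F_{ww}$ only on a compact set, and changes $F_{\nu\nu}$ by a bounded amount. It leaves the Hessian unchanged where $\nu\le\nu_0$ and $m\le m_2$. If the $\varepsilon_j$ are small and decrease fast enough, the sum converges smoothly and the following hold:

- Near $S_1$ we have $F_{ww}<0<F_{\nu\nu}$.
- Near the side $\nu=\nu_1$ of $S_2$ we have $F_{\nu\nu}<0<F_{ww}$.
- Elsewhere the determinant stays negative. On bounded sets this is continuity. For large $w$ it holds because $F^*_{ww}=0\ne F^*_{\nu w}$, and the changes in these two entries can be made smaller than any given positive continuous function.

Call the result $F^{(2)}$. It satisfies (21).

**Step 5: the boundary layer.** Let $F^{(1)}$ be the solution of Section IV B with the same values of $M$ on $\Gamma_h$ as $F^{(2)}$. Normalise it to equal $F^{(2)}$ near the cusp. If $m_3-m_2$ and the $\varepsilon_j$ were chosen small enough, (30) shows that its Jacobian is nonzero along $\Gamma_h$. Hence $Q^{(1)}>0$ for small $\nu>0$, as it is near the cusp.

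Both functions satisfy $dM\wedge d\xi=0$ on the edge, so their one-jets agree there. Moreover,

$$
K^{(2)}-K^{(1)}=\delta(M)\,\nu^2\,[1+O(\nu)],\qquad\delta\ge0,
$$

with a smooth bracket. For $m\le m_2$ this difference is the term added in Step 1. For larger $m$ the formula follows from $Q^{(1)}=0<Q^{(2)}$ on the edge.

We interpolate with a logarithmic cutoff, as in local flexibility arguments [13]. Let $\zeta$ be a smooth monotone step from $0$ to $1$ with $\zeta''\ge-\zeta$. Any sufficiently slow step that is convex up to the level $\frac12$ will do. With a locally finite partition of unity $n_j(M)$ by compactly supported functions, put

$$
K=K^{(1)}+\big(K^{(2)}-K^{(1)}\big)\sum_jn_j(M)\,\zeta(\ln\nu+t_j). \tag{34}
$$

The $j$th term contributes to $K_{\nu\nu}$ the amount

$$
n_j\,\delta\,\big\{[2+O(\nu)]\zeta+[3+O(\nu)]\zeta'+[1+O(\nu)]\zeta''\big\},
$$

which is nonnegative for small $\nu$. Its contribution to $K_{MM}$ is $O(\nu^2)$, uniformly in $t_j$.

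So $K_{\nu\nu}>0$ and $K_{MM}>0$ in a thin neighbourhood of the edge that does not depend on the $t_j$. For large $t_j$, the whole transition takes place inside this neighbourhood. Transforming back gives a function $F$ that satisfies (21) and coincides with $F^{(1)}$ near $\overline\Gamma_h$.

### D. The unbounded orbits

In the $J$-plane, $\overline\Gamma_h$ is a properly embedded spiral ray, since $|J|=\rho$ increases along it. Section IV B defines $(H,M)$ as a local diffeomorphism on a neighbourhood of this ray.

The plane can be embedded in that neighbourhood by a map that is the identity near the ray. One simply compresses the complementary half-plane into a collar. Composing the two maps extends $(H,M)$ to a local diffeomorphism of the whole $J$-plane.

We use this extension outside $\mathcal B$, and the function $F$ inside. The two definitions agree near $\partial\mathcal B$, so $H$ and $M$ are smooth on $\mathbb C^2$.

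The form (11) is single-valued by (12). It is smooth near the origin and the elliptic modes by Section III B, and near the other modes by Section IV A. By Section II B it extends to a symplectic form on $\mathbb C^2$. This completes the proof of the theorem.

## V. The Lagrangian formalism

Let $\gamma\ne1$, and regard $x=(u,v)$ as a point of $\mathbb R^4$. Define

$$
L(x,\dot x)=\int_0^1\lambda\,\omega_{\lambda x}(\dot x,x)\,d\lambda-H(x). \tag{35}
$$

By the Poincaré homotopy formula, the Euler–Lagrange equations are $\iota_{\dot x}\omega=dH$. These are equivalent to (1).

The Lagrangian (35) is smooth, phase invariant and defined for all $u$ and $v$. Its Noether charge is $M$, up to a constant. It does not need the auxiliary variable and Lagrange multiplier of Ref. [5].

Conversely, consider an autonomous Lagrangian $L=a_i(x)\dot x^i-H(x)$ that is regular, meaning that $d(a_i\,dx^i)$ is nondegenerate. Its flow preserves this two-form. By (b), no such Lagrangian gives the dimer at $\gamma=1$, even near the origin.

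## VI. Concluding remarks

We have shown that the standard $\mathcal{PT}$-symmetric dimer is a Hamiltonian system on $\mathbb C^2$ precisely when $\gamma\ne1$. The integrals $H$ and $M$ are in involution and are independent away from the modes and the origin. The dimer is therefore Liouville integrable with globally defined integrals and in its physical time. At $\gamma=1$ the canonical form of Ref. [5] cannot be made into a smooth single-valued structure by any change of variables.

Two limitations should be noted. The global form is only shown to be $C^\infty$, and for $\gamma<1$ it depends on cutoff functions. We do not know whether it can be chosen analytic. The explicit structure (5) is analytic, but it covers $\mathcal B$ only.

The obstruction in Section II C uses only the monodromy of one stationary mode. It can be tested in the same way for the other cubic dimers of Ref. [6].
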